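\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A real variable proof of PNT equivalences]{A real variable proof of PNT equivalences for Beurling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N80}
\keywords{Beurling generalized numbers; sharp Mertens relation; Chebyshev's identity; Landau relations; PNT equivalences}

\begin{abstract}
For Beurling generalized numbers, the prime number theorem need not imply the sharp Mertens relation. Debruyne and Vindas showed by complex Tauberian methods that it does if two convolution averages of the remainder in the integer counting function are small. We derive their theorem, in full generality, from Chebyshev's identity, Fubini's theorem, and dominated convergence. The method also gives their theorem on the M\"obius function.
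\end{abstract}

\maketitle

\section{Introduction}

For the rational primes, short elementary arguments lead from the prime number theorem (PNT) to the sharp form of Mertens' formula and to Landau's relations for the M\"obius function, and back \cite{diamond1982}. For Beurling generalized numbers some of these implications break down. Diamond and Zhang \cite{dz2012,dzbook} gave counterexamples, and they recovered the implications under regularity hypotheses on the generalized integers by means of convolution identities and a variant of Axer's lemma. Debruyne and Vindas \cite{dv} then weakened the hypotheses considerably. The subject is surveyed in \cite{diamond2023,dz2017}.

The purpose of this note is to give a short proof of the main theorem of \cite{dv}. The original proof, the only one known to us, analyzes distributional boundary values of the zeta function. It uses Tauberian theorems for local pseudofunctions and pseudomeasures \cite{dvCT,korevaar2005}, a multiplication lemma for boundary values, and Wiener division in weighted algebras. Our proof needs none of these tools.

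We first fix the notation. A system of Beurling primes \cite{bateman-diamond,beurling,dzbook} is a real sequence $1<p_{1}\leq p_{2}\leq\dots$ tending to infinity. Its finite products, listed with multiplicity, are the generalized integers $1=n_0<n_{1}\leq n_{2}\leq\dots$. Let $\pi$ and $N$ be the counting functions of these two sequences, and put
\begin{equation}\label{defpsi}
\Pi(x)=\sum_{j=1}^{\infty}\frac{\pi(x^{1/j})}{j},\qquad
\psi(x)=\int_{1}^{x}\log t\:\dd\Pi(t),\qquad
\psi_{1}(x)=\int_{1}^{x}\frac{\dd\psi(t)}{t}.
\end{equation}
The PNT is any one of the equivalent statements $\pi(x)\sim x/\log x$, $\Pi(x)\sim x/\log x$, and $\psi(x)\sim x$. The \emph{sharp Mertens relation} is
\begin{equation}\label{mertens}
\psi_{1}(x)=\log x+c+o(1).
\end{equation}
It implies the PNT by partial integration. The basic form of the converse is as follows.

\begin{theorem}[{\cite[Thm.~1]{dv}}]\label{thsimple}
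Assume the PNT, and let $a>0$ be such that
\begin{equation}\label{pointwise}
N(x)=ax+o\left(\frac{x}{\log x}\right)
\end{equation}
and
\begin{equation}\label{L1}
\int_{1}^{\infty}\frac{|N(x)-ax|}{x^{2}}\:\dd x<\infty.
\end{equation}
Then \eqref{mertens} holds with
\begin{equation}\label{constant}
c=-1-\frac{1}{a}\int_{1}^{\infty}\frac{N(x)-ax}{x^{2}}\:\dd x
=-\frac{1}{a}\lim_{x\to\infty}\Bigg(\sum_{n_{k}\leq x}\frac{1}{n_{k}}-a\log x\Bigg).
\end{equation}
\end{theorem}

Diamond and Zhang \cite{dz2012} had treated the case where $|N(x)-ax|/x$ has a non-increasing majorant that is integrable against $\dd x/x$. Neither \eqref{pointwise} nor \eqref{L1} can be omitted \cite[Prop.~1]{dv}.

The companion result concerns the M\"obius function $\mu$ of the system and the sums
\[
M(x)=\sum_{n_{k}\leq x}\mu(n_{k}),\qquad m(x)=\sum_{n_{k}\leq x}\frac{\mu(n_{k})}{n_{k}}.
\]
Of the two \emph{Landau relations} $M(x)=o(x)$ and $m(x)=o(1)$, the second always implies the first.

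\begin{theorem}[{\cite[Thm.~2]{dv}}]\label{thmobiussimple}
If \eqref{L1} holds for some $a>0$ and $M(x)=o(x)$, then $m(x)=o(1)$.
\end{theorem}

The full results of \cite{dv} allow non-discrete systems, and they impose \eqref{pointwise} and \eqref{L1} only on convolution averages of the remainder. We prove them as Theorem~\ref{thmain} in Section~\ref{secmertens} and Theorem~\ref{thmobius} in Section~\ref{seclandau}. For Theorem~\ref{thmain}, the key observation is that the averaging kernels never have to be inverted. Under the PNT, $\psi_{1}(e^{y})-y$ differs by $o(1)$ from a function whose derivative tends to zero. Such a function changes only by $o(1)$ when it is convolved with \emph{any} kernel having integral one and a finite first moment. We may therefore convolve Chebyshev's identity with both kernels and pass to the limit term by term.

Working with convolution identities is classical, and in the Beurling setting it is the approach of Diamond and Zhang. Our identities \eqref{key} and \eqref{keymobius} are real variable counterparts of the decompositions of $\zeta'/\zeta$ and $1/\zeta$ used in \cite{dv}.

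\section{Convolution tools}\label{sectools}

The symbol $\ast$ stands for additive convolution on $\R$, and limits in $y$ are taken as $y\to+\infty$. We write $\hat{K}(t)=\int_{\R}e^{-ity}K(y)\,\dd y$, although only $\hat{K}(0)=\int_{\R}K$ occurs before Section~\ref{seclandau}. We also set
\[
H=\chi_{[0,\infty)},\qquad h(y)=e^{-y}H(y),\qquad (Lf)(y)=yf(y),\qquad y_{+}=\max\{y,0\}.
\]

\begin{lemma}\label{lemlimit}
Let $g$ be a bounded measurable function on $\R$ with $g(y)\to\ell$, and let $K\in L^{1}(\R)$.
\begin{itemize}
\item[(i)] The function $g\ast K$ is bounded and tends to $\ell\hat{K}(0)$.
\item[(ii)] If $\ell=0$, $\hat{K}(0)=1$, and $LK\in L^{1}(\R)$, then $G(y)=\int_{0}^{y}g(u)\,\dd u$ satisfies $G(y)=(G\ast K)(y)+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply dominated convergence to $\int_{\R}g(y-u)K(u)\,\dd u$ for (i), and to $\int_{\R}(G(y)-G(y-u))K(u)\,\dd u$ for (ii). In the latter integral, $|G(y)-G(y-u)|$ is at most $\|g\|_{\infty}|u|$ and tends to $0$ for each fixed $u$.
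\end{proof}

To justify the use of Fubini's theorem, we note that $1+(y-u)_{+}\leq(1+y_{+})(1+|u|)$. Hence, for $\alpha\geq0$ and with all bounds uniform on $\R$,
\begin{equation}\label{weight}
f(y)\ll(1+y_{+})^{\alpha},\quad (1+|y|)^{\alpha}K\in L^{1}(\R)
\quad\Longrightarrow\quad (|f|\ast|K|)(y)\ll(1+y_{+})^{\alpha}.
\end{equation}

\section{From the PNT to the sharp Mertens relation}\label{secmertens}

From now on, number systems need not be discrete. Thus $N$ and $\Pi$ are non-decreasing right continuous functions that vanish for $x<1$, have $N(1)=1$ and $\Pi(1)=0$, and satisfy
\begin{equation}\label{exp}
\dd N=\exp^{\ast_{M}}(\dd\Pi)=\sum_{n=0}^{\infty}\frac{\dd\Pi^{\ast_{M}n}}{n!},
\end{equation}
where $\ast_{M}$ is multiplicative convolution of measures \cite[Chap.~3]{dzbook}. We define $\psi$ and $\psi_{1}$ as in \eqref{defpsi}. Given $a>0$, put
\begin{equation}\label{defE}
T(y)=e^{-y}N(e^{y}),\qquad E=T-aH,
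\end{equation}
so that $N(x)=ax+xE(\log x)$ for $x\geq1$, and $E(y)=0$ for $y<0$.

\begin{theorem}[{\cite[Thm.~5]{dv}}]\label{thmain}
Assume the PNT and let $a,\varepsilon>0$. For $j=1,2$, let $K_{j}$ satisfy $(1+|y|)^{1+\varepsilon}K_{j}\in L^{1}(\R)$ and $\hat{K}_{j}(0)\neq0$. If
\begin{equation}\label{hyp1}
(E\ast K_{1})(y)=o(1/y)
\end{equation}
and
\begin{equation}\label{hyp2}
E\ast K_{2}\in L^{1}(\R),
\end{equation}
then \eqref{mertens} holds with $c=-1-b/a$, where $b=\hat{K}_{2}(0)^{-1}\int_{\R}(E\ast K_{2})(y)\,\dd y$.
\end{theorem}

Multiplication by $\log t$ is a derivation for $\ast_{M}$, so \eqref{exp} gives Chebyshev's identity $\log t\:\dd N=\dd\psi\ast_{M}\dd N$. Integrate it over $[1,x]$ and add $\int_{1^{-}}^{x}\log(x/t)\,\dd N(t)$ to both sides. The result is
\begin{equation}\label{chebyshev}
N(x)\log x=\int_{1^{-}}^{x}\Psi(x/t)\,\dd N(t),\qquad\mbox{where }\ \Psi(x)=\psi(x)+\log x.
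\end{equation}
A first consequence is that the convolutions in Theorem~\ref{thmain} exist. The argument is the usual one for non-negative multiplicative functions (cf. \cite[Chap.~0]{hall-tenenbaum}, \cite[Sect.~3]{vindas2024}).

\begin{proposition}\label{propbound}
Under the PNT, $E(y)\ll_{\varepsilon}(1+y_{+})^{\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}
\begin{proof}
The PNT gives $\Psi(x)\ll x$ and $\int_{1}^{x}t^{-1}\dd\Pi(t)\sim\log\log x$. By \eqref{chebyshev} and \eqref{exp}, for $x\geq 2$,
\[
N(x)\log x\ll x\int_{1^{-}}^{x}\frac{\dd N(t)}{t}\leq x\exp\left(\int_{1}^{x}\frac{\dd\Pi(t)}{t}\right)\ll_{\varepsilon}x\log^{1+\varepsilon}x.\qedhere
\]
\end{proof}

Next we rewrite \eqref{chebyshev} in the variable $y=\log x$. For $y\geq0$ let
\[
q(y)=e^{-y}\Psi(e^{y}),\qquad R(y)=\int_{0}^{y}\big(q(u)-1+e^{-u}\big)\,\dd u,
\]
and let both functions vanish for $y<0$. Under the PNT, $q$ is bounded and tends to $1$, so $R$ is the primitive of a bounded function that tends to $0$.

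\begin{lemma}\label{lemkey}
We have
\begin{equation}\label{key}
aR=h\ast LE-E\ast q.
\end{equation}
If the PNT holds, then $\psi_{1}(e^{y})=y-1+R(y)+o(1)$.
\end{lemma}
\begin{proof}
Integrating \eqref{chebyshev} against $\dd x/x$ and changing the order of integration, we get
\[
\int_{1}^{x}N(t)\log t\:\frac{\dd t}{t}=\int_{1}^{x}N(x/t)\Psi(t)\,\frac{\dd t}{t}.
\]
After division by $x=e^{y}$, this reads $h\ast LT=T\ast q$. Now insert $T=aH+E$ and use $(h\ast LH)(y)=\int_{0}^{y}(1-e^{-u})\,\dd u$ for $y\geq0$ to obtain \eqref{key}. Furthermore, partial integration gives
\[
\psi_{1}(e^{y})=\frac{\psi(e^{y})}{e^{y}}+\int_{0}^{y}\frac{\psi(e^{u})}{e^{u}}\,\dd u
=\frac{\psi(e^{y})}{e^{y}}+y+R(y)-\int_{0}^{y}(1+u)e^{-u}\,\dd u.
\]
The first term tends to $1$ by the PNT, and the last integral tends to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Normalize the kernels so that $\hat{K}_{j}(0)=1$, and write $E_{j}=E\ast K_{j}$. We convolve \eqref{key} with $K_{1}\ast K_{2}$. By the Leibniz rule
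\begin{equation}\label{leibniz}
LE_{1}=(LE)\ast K_{1}+E\ast LK_{1},
\end{equation}
the result is
\begin{equation}\label{averaged}
aR\ast(K_{1}\ast K_{2})=(h\ast K_{2})\ast LE_{1}-E_{2}\ast(h\ast LK_{1}+q\ast K_{1}).
\end{equation}
All the integrals rearranged here converge absolutely. Indeed, by Proposition~\ref{propbound} and \eqref{weight}, the functions $|LE|\ast|K_{1}|$ and $|E|\ast|LK_{1}|$ are $O((1+y_{+})^{1+\varepsilon})$, and so is $(|E|\ast q)(y)\ll\int_{0}^{y_{+}}|E(u)|\,\dd u$. By \eqref{weight} again, this bound survives further convolution with $h$, $|K_{1}|$, and $|K_{2}|$.

These bounds and \eqref{leibniz} also show that $LE_{1}$ is bounded on every left half-line. By \eqref{hyp1}, it is therefore bounded on $\R$ and tends to $0$. Since $h\ast K_{2}\in L^{1}(\R)$, Lemma~\ref{lemlimit}(i) shows that the first term on the right of \eqref{averaged} tends to $0$. By the same lemma, $h\ast LK_{1}$ and $q\ast K_{1}$ are bounded, with limits $0$ and $1$. As $E_{2}\in L^{1}(\R)$ has integral $b$, one more application shows that the right side of \eqref{averaged} tends to $-b$.

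Finally, $K_{1}\ast K_{2}$ has integral one and a finite first absolute moment, so $R(y)\to-b/a$ by Lemma~\ref{lemlimit}(ii). Lemma~\ref{lemkey} now gives \eqref{mertens} with $c=-1-b/a$.
\end{proof}

Theorem~\ref{thsimple} follows on taking $K_{1}=K_{2}=\chi_{[0,1]}$, but it can also be read off directly from \eqref{key}.

\begin{proof}[Proof of Theorem~\ref{thsimple}]
Here $LE$ is bounded and tends to $0$, and $E\in L^{1}(\R)$. Put $b=\int_{\R}E$. Lemma~\ref{lemlimit}(i) and \eqref{key} give $aR(y)\to-b$, which yields \eqref{mertens} with the first value in \eqref{constant}. The second value is the same, since
\[
\int_{1^{-}}^{x}\frac{\dd N(t)}{t}=\frac{N(x)}{x}+\int_{1}^{x}\frac{N(t)}{t^{2}}\,\dd t=a\log x+a+b+o(1).\qedhere
\]
\end{proof}

We close the section with a supplement that is not needed for the theorems above or below. In \cite[Prop.~3]{dv}, the density relation $N(x)\sim ax$ is deduced for kernels whose Fourier transform has no real zero. Under the PNT that restriction is unnecessary, as an argument in the spirit of Wirsing \cite{wirsing} shows.

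\begin{proposition}\label{propdensity}
Assume the PNT. If $(1+|y|)K\in L^{1}(\R)$, $\hat{K}(0)\neq0$, and $(E\ast K)(y)\to0$, then $N(x)\sim ax$.
\end{proposition}
\begin{proof}
For $y\geq1$ let $U(y)=y^{-1}\int_{0}^{y}T(u)\,\dd u>0$. With $x=e^{y}$, we have $\int_{1^{-}}^{x}(x/t-1)\,\dd N(t)=xyU(y)$. For each $\delta>0$, the PNT gives $|\Psi(t)-(t-1)|\leq\delta(t-1)+C_{\delta}$ on $[1,\infty)$, so \eqref{chebyshev} yields
\[
|T(y)-U(y)|\leq\delta U(y)+C_{\delta}T(y)/y.
\]
Thus $T\sim U$, and $(\log U)'=(T/U-1)/y=o(1/y)$ almost everywhere. It follows that $T(y-u)/U(y)\to1$ for each fixed $u$, and that
\[
U(v)/U(y)\ll\max\{v/y,\,y/v\}\leq1+|v-y|,\qquad v,y\geq1.
\]
Since $T(v)\ll U(\max\{v,1\})$ on $\R$, we get $T(y-u)/U(y)\ll1+|u|$. Dominated convergence now gives $(T\ast K)(y)/U(y)\to\hat{K}(0)$. But $T\ast K=aH\ast K+E\ast K$ tends to $a\hat{K}(0)$, so $U$, and hence $T$, tends to $a$.
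\end{proof}

\begin{remark}
Consequently, Theorem~\ref{thmain} remains true for $\varepsilon=0$. Indeed, \eqref{hyp1} and Proposition~\ref{propdensity} show that $E$ is bounded, and this bound replaces Proposition~\ref{propbound} in the proof. In \cite[Remark~1(i)]{dv}, this case was obtained when one of the kernels is non-negative.
\end{remark}

\section{The Landau relations}\label{seclandau}

For a general system, $\dd M$ is the inverse of $\dd N$ under $\ast_{M}$, and $m(x)=\int_{1^{-}}^{x}t^{-1}\dd M(t)$. The PNT is not assumed in this section.

\begin{theorem}[{\cite[Thm.~6]{dv}}]\label{thmobius}
Let $N(x)\ll x$, and define $E$ by \eqref{defE} with $a>0$. Assume that $E\ast K\in L^{1}(\R)$ for some $K\in L^{1}(\R)$ with $\hat{K}(0)\neq0$. If $M(x)=o(x)$, then $m(x)=o(1)$.
\end{theorem}

This time $K$ may lack the first moment required in Lemma~\ref{lemlimit}(ii), so we first change the kernel. The next lemma is the simplest case of Wiener's local division (cf. \cite[Chap.~II]{korevaarbook}), and we include its standard proof by a geometric series.

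\begin{lemma}\label{lemkernel}
Let $E\in L^{\infty}(\R)$ and $K\in L^{1}(\R)$, with $\hat{K}(0)\neq0$ and $E\ast K\in L^{1}(\R)$. Then $E\ast k\in L^{1}(\R)$ for some Schwartz function $k$ with $\hat{k}(0)=1$.
\end{lemma}
\begin{proof}
We may assume $\hat{K}(0)=1$. Take a Schwartz function $\phi$ with $\hat{\phi}=1$ on $[-1,1]$, and put $\phi_{\eta}(y)=\eta\phi(\eta y)$ and $w=\phi_{\eta}-K\ast\phi_{\eta}$. By dominated convergence, we can fix $\eta>0$ so small that
\[
\|w\|_{1}\leq\int_{\R}|K(u)|\,\|\phi-\phi(\cdot-\eta u)\|_{1}\,\dd u<1.
\]
Choose a Schwartz function $k$ with $\hat{k}(0)=1$ and $\operatorname{supp}\hat{k}\subseteq[-\eta,\eta]$. Then $\phi_{\eta}\ast k=k$, so $k-w\ast k=K\ast k$. Hence $k=K\ast Q$ with $Q=\sum_{n\geq0}w^{\ast n}\ast k\in L^{1}(\R)$, and $E\ast k=(E\ast K)\ast Q\in L^{1}(\R)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmobiussimple} and~\ref{thmobius}]
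The function $g(y)=e^{-y}M(e^{y})$ is bounded, vanishes for $y<0$, and tends to $0$. With $G(y)=\int_{0}^{y}g(u)\,\dd u$, partial integration gives $m(e^{y})=g(y)+G(y)$. We must therefore show that $G(y)\to0$.

For $x\geq1$ we have $\int_{1^{-}}^{x}M(x/t)\,\dd N(t)=1$. Integration against $\dd x/x$ gives $\int_{1}^{x}N(x/t)M(t)\,\dd t/t=\log x$. After division by $x=e^{y}$, this becomes $T\ast g=Lh$, that is,
\begin{equation}\label{keymobius}
aG=Lh-E\ast g.
\end{equation}
If $E\in L^{1}(\R)$, the right side tends to $0$ by Lemma~\ref{lemlimit}(i). This proves Theorem~\ref{thmobiussimple}.

For Theorem~\ref{thmobius}, take $k$ from Lemma~\ref{lemkernel}. Since $(|E|\ast|g|)(y)\ll1+y_{+}$, we may convolve \eqref{keymobius} with $k$ and rearrange to get
\[
aG\ast k=(Lh)\ast k-(E\ast k)\ast g.
\]
Both terms on the right tend to $0$ by Lemma~\ref{lemlimit}(i), and so $G(y)\to0$ by Lemma~\ref{lemlimit}(ii).
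\end{proof}

\begin{thebibliography}{99}

\bibitem{bateman-diamond} P.~T.~Bateman, H.~G.~Diamond, \emph{Asymptotic distribution of Beurling's generalized prime numbers}, in: Studies in number theory, pp.~152--210, Math. Assoc. Amer., 1969.

\bibitem{beurling} A.~Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es}, Acta Math. \textbf{68} (1937), 255--291.

\bibitem{dv} G.~Debruyne, J.~Vindas, \emph{On PNT equivalences for Beurling numbers}, Monatsh. Math. \textbf{184} (2017), 401--424. Statements are numbered as in arXiv:1606.03579.

\bibitem{dvCT} G.~Debruyne, J.~Vindas, \emph{Complex Tauberian theorems for Laplace transforms with local pseudofunction boundary behavior}, J. Anal. Math. \textbf{138} (2019), 799--833.

\bibitem{diamond1982} H.~G.~Diamond, \emph{Elementary methods in the study of the distribution of prime numbers}, Bull. Amer. Math. Soc. \textbf{7} (1982), 553--589.

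\bibitem{diamond2023} H.~G.~Diamond, \emph{Comparing the prime number theorem and the sum of the Moebius function}, Ann. Univ. Sci. Budapest. Sect. Comput. \textbf{54} (2023), 143--159.

\bibitem{dz2012} H.~G.~Diamond, W.-B.~Zhang, \emph{A PNT equivalence for Beurling numbers}, Funct. Approx. Comment. Math. \textbf{46} (2012), 225--234.

\bibitem{dzbook} H.~G.~Diamond, W.-B.~Zhang, \emph{Beurling generalized numbers}, Math. Surveys Monogr. 213, Amer. Math. Soc., Providence, RI, 2016.

\bibitem{dz2017} H.~G.~Diamond, W.-B.~Zhang, \emph{Prime number theorem equivalences and non-equivalences}, Mathematika \textbf{63} (2017), 852--862.

\bibitem{hall-tenenbaum} R.~R.~Hall, G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Math. 90, Cambridge Univ. Press, Cambridge, 1988.

\bibitem{korevaarbook} J.~Korevaar, \emph{Tauberian theory. A century of developments}, Springer-Verlag, Berlin, 2004.

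\bibitem{korevaar2005} J.~Korevaar, \emph{Distributional Wiener--Ikehara theorem and twin primes}, Indag. Math. (N.S.) \textbf{16} (2005), 37--49.

\bibitem{vindas2024} J.~Vindas, \emph{On the estimate $M(x)=o(x)$ for Beurling generalized numbers}, Anal. Math. \textbf{50} (2024), 1131--1140.

\bibitem{wirsing} E.~Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}
\end{document}
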